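\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
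\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Scaling Algebras and Superselection Sectors:\\ Confined Charges Require Gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, in four spacetime dimensions, a charge of the scaling limit can be confined only if the limit contains gauge bosons. Consider a local net with a convergent scaling limit, and a bosonic sector of the limit given by a representation $v$ of its compact gauge group $G$. Suppose that no massless particle of helicity $\pm1$ transforms under a part of the adjoint representation of $v(G)$. Then the sector is a limit of localized states in positive energy DHR representations of the underlying net. In particular, charges for which $v(G)$ is finite are never confined. If the underlying net is asymptotically nuclear and has no sectors, then $G$ is connected, and each of its simple factors comes with helicity one particles in the adjoint representation. We assume neither a Lagrangian, nor pointlike fields, nor asymptotic freedom.
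\end{abstract}

\section{Introduction}

The scaling algebra of Buchholz and Verch \cite{BV1} attaches to a net of local observables a second net, its scaling limit, which describes the theory at very short distances. The particles and the superselection sectors of the limit are called ultraparticles and ultracharges. They are computed from the observables alone, and so give an intrinsic meaning to words like gluon and colour. Buchholz \cite{Bu} proposed to call an ultracharge \emph{confined} if it does not come from the sectors of the underlying theory. The comparison of the two superselection structures was developed by D'Antoni, Morsella and Verch \cite{DMV} and by Conti and Morsella \cite{CM}. D'Antoni and Morsella \cite{DM} constructed models in which sectors are lost in the limit. The opposite phenomenon, confinement, occurs in the two-dimensional Schwinger model \cite{Bu,BV2}.

This notion of confinement makes no reference to gauge fields. One expects nevertheless that in four dimensions it occurs only in gauge theories, so that the gauge principle should be visible in the observables. We know of no general result in this direction. The existing arguments which obtain massless vector particles from extended operators \cite{GKSW,HI,BCM} start from a one-form symmetry or a conserved two-form current, and a non-abelian gauge theory with matter need have neither.

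In this paper we show that confinement forces the existence of gluons. Let $G$ be the gauge group of the scaling limit, and let the irreducible representation $v$ of $G$ describe a confined bosonic ultracharge. Then there are massless ultraparticles of helicity $\pm1$ which transform under a subrepresentation of the adjoint representation of $v(G)$, theorem~\ref{thm:main}. For a theory without sectors of its own, which is what pure Yang--Mills theory is expected to be, it follows that $G$ is connected and that each of its simple factors has a multiplet of gluons, corollary~\ref{cor:main}.

The proof starts from the charge transporters of the limit. These are independent of the path along which the charge is moved \cite{Ro}, but their approximations at a finite scale are so only up to a small error. In section~\ref{sec:lattice} we arrange that the approximations commute exactly. They then form a classical random lattice gauge field of small curvature. In section~\ref{sec:block} we apply to this field a version of Ba{\l}aban's block averaging \cite{Ba}. Locality and the spectrum condition imply that averaging reduces the curvature, unless its rescaled fluctuations create a massless helicity one particle in the adjoint representation. In the absence of such particles we can therefore start at an arbitrarily small scale and reach a fixed scale with arbitrarily small curvature. This allows us, in section~\ref{sec:isolation}, to send the compensating charge to infinity at a bounded cost in energy. The required estimates are in section~\ref{sec:energy} and in appendix~\ref{app}.

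\section{Scaling algebras and confined charges}\label{sec:setting}

The underlying theory is a local net $O\to\sA(O)$ of von Neumann algebras on the double cones of $\bR^4$, acting on a separable Hilbert space $\sH$. It is covariant under a positive energy representation $U$ of the Poincar\'e group, and has a unique vacuum vector $\Omega$, which is cyclic. We write $\alpha=\Ad U$ and $\omega=\ip{\Omega}{\cdot\,\Omega}$, and denote the energy by $H$. We assume additivity, Haag duality, and that the local algebras are properly infinite. Then the Borchers property holds \cite{Bo}: if $\overline O\subset O_1$, every non-zero projection in $\sA(O)$ is equivalent to $1$ in $\sA(O_1)$. The C$^*$-algebra generated by the local algebras spacelike to $O$ is denoted by $\fA(O')$.

The scaling algebra $\underline\fA(O)$ consists of the bounded functions $\lambda\to A_\lambda\in\sA(\lambda O)$ such that $\sup_\lambda\|\alpha_{\lambda x}(A_\lambda)-A_\lambda\|\to0$ as $x\to0$. A scaling limit state is a weak$^*$ limit point of $A\to\omega(A_\lambda)$ for $\lambda\to0$, and $\pi_0$ denotes its GNS representation. Our first assumption is a version of the notion of convergent scaling limit of \cite{BDM}.

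\begin{itemize}
\item[(C)] There is a subnet of unital $*$-algebras $\hat\fA(O)\subset\underline\fA(O)$, stable under Poincar\'e transformations and under the rescalings $A_\lambda\to A_{\mu\lambda}$, on which $\lim_{\lambda\to0}\omega(A_\lambda)$ exists. For every scaling limit state, $\pi_0(\underline\fA(O))\subset\pi_0(\hat\fA(O_1))''$ whenever $\overline O\subset O_1$.
\end{itemize}

The scaling limit $\sA_0(O):=\pi_0(\hat\fA(O))''$, with Hilbert space $\sH_0$ and vacuum $\Omega_0$, is then independent of the state. It is covariant under Poincar\'e transformations and dilations. The second assumption describes its bosonic sectors in the usual way \cite{DR}.

\begin{itemize}
\item[(F)] There is a local field net $\sF_0$ on a separable space $\tilde\sH\supset\sH_0$, with a compact gauge group $G$ acting by automorphisms $\beta_\gamma$, such that $\sA_0(O)=\sF_0(O)^G$ and $\sH_0$ is the invariant subspace. The Poincar\'e transformations $U_0$ and the dilations extend to $\sF_0$, commute with $G$, and satisfy the spectrum condition. The vacuum is unique, and cyclic for each $\sF_0(O)$. Each $\sA_0(O)$ is properly infinite. Each $\sF_0(O)$ contains, for every irreducible representation $v$ of $G$, a multiplet $\psi_i$ with
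\[
\psi_i^*\psi_j=\delta_{ij},\qquad \sum_i\psi_i\psi_i^*=1,\qquad \beta_\gamma(\psi_i)=\sum_j\psi_jv(\gamma)_{ji}.
\]
Finally, $\sF_0$ has geometric modular action: the modular group of a wedge is given by its boosts, and the modular conjugation implements the reflection in its edge on $U_0$.
\end{itemize}

The irreducible representations of $G$ label mutually disjoint representations of $\sA_0$, the bosonic \emph{ultracharges}.

\begin{definition}\label{def:confined}
The ultracharge $v$ \emph{can be isolated} if there are a double cone $O$, a sequence $\lambda_k\to0$, representations $\pi_k$ of $\sA$ and vectors $\Psi_k$ with $\|\Psi_k\|\to1$, such that:
\begin{itemize}
\item[(i)] $\pi_k$ is locally normal and translation covariant with the spectrum condition, and is unitarily equivalent to the vacuum representation on $\fA((\lambda_kO+x)')$ for every $x\in\bR^4$;
\item[(ii)] $\ip{\Psi_k}{\pi_k(A)\Psi_k}\le\omega(A)$ for all positive $A\in\fA((\lambda_kO)')$;
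\item[(iii)] $\lim_{y\to0}\limsup_k\|(1-e^{-y\lambda_kH_k})\Psi_k\|=0$, where $H_k$ is the energy of $\pi_k$;
\item[(iv)] the functionals $A\to\ip{\Psi_k}{\pi_k(A_{\lambda_k})\Psi_k}$ converge on $\hat\fA$ to a normal state of the sector $v$.
\end{itemize}
Otherwise $v$ is \emph{confined}.
\end{definition}

Thus $\Psi_k$ is a DHR state, localized at the scale $\lambda_k$, with energy of order $\lambda_k^{-1}$. A sector which is preserved in the sense of \cite{DMV} provides such states. The only difference is that we allow the class of $\pi_k$ to depend on $k$.

From now on we fix $v$, of dimension $d$. We put $L:=v(G)\subset U(d)$, and let $\fl$ be the Lie algebra of $L$. Our aim is to isolate $v$ under the following condition.

\begin{itemize}
\item[(N)] No irreducible subrepresentation of $\Ad\circ v$ on $\fl\otimes\mathbb C$ occurs in the subspace of $\tilde\sH$ of mass zero and helicity $\pm1$.
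\end{itemize}

\section{Some consequences of the spectrum condition}\label{sec:energy}

Fix a sequence of scales $\lambda_n$ and a free ultrafilter, along which limits in $n$ are taken. In the $n$-th copy of the theory we measure lengths in units of $\lambda_n$ and energies in units of $\lambda_n^{-1}$. Bounded sequences of operators act on the ultraproduct $\sK$ of the Hilbert spaces. Such a sequence is \emph{local} if $X_n\in\sA(\lambda_nO)$ for a fixed $O$.

Let $\sK_f\subset\sK$ be the closure of the sequences of uniformly bounded energy. The projection onto it is $Q=\text{s-}\lim_{y\to0}e^{-yH}$, and $\Psi\in\sK_f$ if and only if
\begin{equation}\label{eq:Kf}
\lim_{r\to0}\lim_n\sup_{|t|\le r}\|(e^{iHt}-1)\Psi_n\|=0.
\end{equation}
The translations act continuously on $\sK_f$ and satisfy the spectrum condition. Sequences on which they act norm continuously, uniformly in $n$, leave $\sK_f$ invariant. An example is $\alpha_h(X):=\int h(x)\alpha_x(X)\,dx$ with $h\in C_c^\infty(\bR^4)$.

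An operator is \emph{localized in} an open subset of $\bR^3$ if it lies in the von Neumann algebra generated by the double cones based on balls in that subset. Operators localized at distance $r$ commute after any relative time translation shorter than $r$.

The first lemma says that a local event which is rare in the vacuum is rare at bounded energy. The operator inequality in its proof is modelled on the $\nabla\varphi$ bounds of constructive field theory \cite{GJ}.

\begin{lemma}\label{lem:rare}
Given $O$ and $y,\eps>0$, there is $\eps'>0$ such that, for all $\lambda>0$, every contraction $X\in\sA(\lambda O)$ with $\|X\Omega\|\le\eps'$ satisfies $\|Xe^{-y\lambda H}\|\le\eps$.
\end{lemma}

\begin{proof}
It suffices to show that a local sequence $X$ with $X\Omega=0$ vanishes on $\sK_f$. We may assume $X\ge0$. Fix $h\ge0$ in $C_c^\infty(\bR^4)$ with $\int h=1$.

We first work at fixed $n$. Let $B=\alpha_h(Y)$, with $Y$ a self-adjoint contraction in a fixed local algebra. For real $f\in C_c^\infty(\bR^3)$ put $B(f)=\int f(\bx)\alpha_{\bx}(B)\,d\bx$. Let $R=H\pm P_j\ge0$, with $P_j$ a component of the momentum. By locality $\|[B(f),[B(f),R]]\|\le C\|f\|_2^2$, and hence
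\[
0\le e^{iB(f)}Re^{-iB(f)}\le R+i[B(f),R]+C\|f\|_2^2.
\]
Adding the inequalities for $(f,H+P_j)$ and $(-f,H-P_j)$, we get $\pm B(\partial_jf)\le H+C\|f\|_2^2$. For a unit vector $\Psi$ of energy at most $s$, the function $b(\bx)=\ip{\Psi}{\alpha_{\bx}(B)\Psi}-\omega(B)$ therefore satisfies $\|\nabla b\|_2^2\le Cs$. It vanishes at infinity, since the vacuum is unique. So the Sobolev inequality gives
\begin{equation}\label{eq:sobolev}
\int b(\bx)^6\,d\bx\le Cs^3,
\end{equation}
with $C$ independent of $n$ and $Y$.

Now let $Y=\alpha_h(X)$. A vector $\Psi\in\sK_f$ is in the kernel of $Y$ if and only if $XU(-x)\Psi=0$ wherever $h(x)>0$. By the spectrum condition this then holds for all $x$. So the support projection $N$ of $Y$ on $\sK_f$ commutes with the translations, and it is enough to prove $N=0$.

The contractions $Y_m=mY(1+mY)^{-1}$ increase to $N$ on $\sK_f$, and $\omega(Y_m)=0$ in the ultraproduct. Apply \eqref{eq:sobolev} to $\alpha_h(Y_m)$, with the integral restricted to a ball, and let first $n$ and then $m$ tend to infinity. The integrand tends to the constant $\ip{\Psi}{N\Psi}^6$. Since the ball is arbitrary, $N\Psi=0$.
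\end{proof}

We call $\Phi\in\tilde\sH$ a \emph{local vector} if it lies in the closure of $\sF_0(O)_{\rm sa}\Omega_0$ for some $O$. The spectral projection of the energy for $[0,s]$ is denoted by $E_s$. The next lemma uses the analyticity argument familiar from the cluster theorem \cite{Fr}.

\begin{lemma}\label{lem:analytic}
\begin{itemize}
\item[(i)] Let $a\in\sA(\lambda O)$ and $a'$ be positive and localized at distance at least $\lambda$, with $\|a\Omega\|,\|a'\Omega\|\le1$. Then $\omega(a1_{a>M}\,a')\to0$ as $M\to\infty$, uniformly in $a$, $a'$ and $\lambda$.
\item[(ii)] Let $X,X'$ be bounded sequences localized at distance at least $1$, and let $\Psi\in\sK_f$. Then $\ip{X\Omega}{X'\Psi}=\ip{QX\Omega}{X'\Psi}$.
\item[(iii)] If $\Phi,\Phi'$ are local vectors and $\|E_s\Phi\|$, $\|E_s\Phi'\|$ are $O(s^2)$ as $s\to0$, then $\ip{\Phi}{U_0(\bx)\Phi'}=O(|\bx|^{-4})$. The same holds with $o$ in place of $O$ throughout.
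\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $k(t)=\ip{\Phi}{e^{iHt}\Phi'}$ coincides with $\ip{\Phi'}{e^{-iHt}\Phi}$ on a neighbourhood of $[-r,r]$. The two expressions continue to opposite half-planes, so $k$ is analytic on the disc $|z|\le r$. On the boundary $|1-z^2/r^2|=2|{\rm Im}\,z|/r$, and the maximum principle gives
\begin{equation}\label{eq:max}
|k(0)|\le\sup_{0<y\le r}(2y/r)^5\,|\ip{\Phi}{e^{-yH}\Phi'}|^{\sim},
\end{equation}
where $|\cdot|^{\sim}$ denotes the supremum of the modulus over all insertions of $e^{iHt}$.

For (i), take $\Phi=a1_{a>M}\Omega$, $\Phi'=a'\Omega$ and $r=1/2$. The last factor in \eqref{eq:max} is at most $\|1_{a>M}e^{-yH}\|$. Since $\|1_{a>M}\Omega\|\le1/M$, lemma~\ref{lem:rare} applies.

For (iii), replace $\Phi'$ by $U_0(\bx)\Phi'$ and take $r=|\bx|/2$. The last factor is at most $\|e^{-yH/2}\Phi\|\,\|e^{-yH/2}\Phi'\|$. This is bounded, and is $O(y^{-4})$, respectively $o(y^{-4})$, for large $y$.

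For (ii) we may assume that $\Psi$ has bounded energy. For $|t|<1$,
\[
k_n(t):=\ip{X_n\Omega}{e^{iHt}X'_ne^{-iHt}\Psi_n}=\ip{X_n'^*\Omega}{e^{-iHt}X_n^*\Psi_n}.
\]
So the $k_n$ are analytic and uniformly bounded on the unit disc, and $k_n(iy)\to k_n(0)$ uniformly in $n$ as $y\to0$. But $\lim_nk_n(iy)=\ip{e^{-yH}X\Omega}{X'e^{yH}\Psi}$, which tends to $\ip{QX\Omega}{X'\Psi}$.
\end{proof}

Assume now that $\lambda_n$ decreases to $0$. Then $\sH_0$ is the subspace of $\sK_f$ spanned by the vectors $(A_{\lambda_n}\Omega)$, $A\in\hat\fA$. For a local sequence $X$, let $\hat X$ be its compression to $\sH_0$. Each $\alpha_h(X)$ extends to an element of the scaling algebra. Using (C) and letting $h$ approach a $\delta$-function, we find
\begin{equation}\label{eq:hat}
\hat X\in\sA_0(O_1)\quad\text{for }\overline O\subset O_1,\qquad QX\Omega=\hat X\Omega_0.
\end{equation}

We say that a bounded family $X_\lambda\in\sA(\lambda O)$ \emph{converges} to $X_0$ if, for every such sequence of scales and every ultrafilter, $X$ and $X^*$ act on $\sH_0$ as $X_0$ and $X_0^*$. Convergent families form a $*$-algebra which contains $\hat\fA$, and compression is a bimodule map over this algebra.

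If $Z$ is a compact metric space, a \emph{$Z$-valued observable} is a spectral measure on $Z$. Commuting observables can be treated as random variables: we may form Borel functions of them, and the vacuum gives their joint law. Convergence of observables means convergence of all their continuous functions.

\begin{lemma}\label{lem:lift}
Let $\sM_\lambda\subset\sA(\lambda O)$ be von Neumann algebras. The limits of convergent families $X_\lambda\in\sM_\lambda$ form a von Neumann algebra $\sM_0$. Every $Z$-valued observable in $\sM_0$ is the limit of $Z$-valued observables in $\sM_\lambda$.
\end{lemma}

\begin{proof}
Since $\sH_0$ is separable, convergence of a bounded family amounts to countably many numerical conditions. By functional calculus, a self-adjoint contraction which is a limit is a limit of self-adjoint contractions. Kaplansky's theorem and a diagonal argument give the first statement.

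Let $q$ be a continuous map from the Cantor set onto $Z$, with Borel section $j$. Extend $q$ to $\bR$ by passing to a nearest point of the Cantor set. The extension is continuous at every point of that set. Given the observable $X_0$, choose self-adjoint $a_\lambda\in\sM_\lambda$ converging to $j(X_0)$. Then $q(a_\lambda)$ converges to $X_0$.
\end{proof}

\section{Lattice gauge fields built from observables}\label{sec:lattice}

A \emph{frame} in $O$ is an $L$-valued observable $g$ in $\sF_0(O)$ such that $\beta_\gamma(f(g))=f(v(\gamma)^{-1}g)$ for all $f$. Frames exist in every $O$. Indeed, by (F) there are isometries $\psi_i\in\sF_0(O)$, with orthogonal ranges summing to $1$, which transform like an orthonormal basis of $L^2(L)$. The map $T\to\sum\psi_iT_{ij}\psi_j^*$ then embeds the multiplication operators equivariantly.

Spacelike separated frames $g,g'$ commute, and $g^{-1}g'$ is an $L$-valued observable of $\sA_0$. By inserting intermediate frames, we see that it is localized in any tube which contains the two frames and is wide enough to hold them.

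Let $\Lambda=(\bZ+\frac12)^3$, and let $S\subset\bR^3$ be the union of its edges. Let $\Gamma$ be the group of the maps $x\to Rx+b$, where $b\in2\bZ^3$ and $R$ is either the identity or a half-turn about a coordinate axis. It acts freely on sites and on edges, with finitely many orbits. All the choices below are made for one element of each orbit, and transported to the others by $\Gamma$.

For each site $x$ choose $n_x\in\{\pm1\}^3$. Place frames $g_x$ and $g_{x^\flat}$ in small balls around $x+0.4\,n_x$ and $x+0.2\,n_x$, and join them by a thin straight tube. We call $(x^\flat,x)$ a \emph{stub}. For each edge $(x,x')$, join $g_x$ to $g_{x'}$ by a thin tube in the connected region
\[
S^c:=\{z\in\bR^3:\operatorname{dist}(z,S)>0.4\}.
\]
By general position we may assume that each tube is disjoint from its images under $\Gamma$. Tubes in different orbits are allowed to meet.

\begin{lemma}\label{lem:reference}
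There are a number $\rho_0$ and, for every $\lambda$, a $\Gamma$-covariant family of commuting $L$-valued observables $u^\circ_\lambda(e)$, indexed by the edges and stubs $e=(x,x')$, which converge to $g_x^{-1}g_{x'}$. In units of $\lambda$, $u_\lambda^\circ(e)$ is localized within distance $\rho_0$ of $e$. For an edge it is localized in $S^c$, and for a stub in the union of $S^c$ with the tube of that stub.
\end{lemma}

\begin{proof}
We measure approximations of the links one after the other, and keep the records. Approximate the identity map of $L$ uniformly by a Borel map with finitely many values $l_0,\dots,l_{m-1}$. By lemma~\ref{lem:lift}, the discretized $g_x^{-1}g_{x'}$ is the limit of an observable $X_e$ localized in the tube of $e$. Let $P_{e,k}$ be its spectral projections.

Assign to each $e$ a small ball in $S^c$, disjoint from the tubes and from the other balls. Its algebra is properly infinite, so it contains a unital $m\times m$ matrix algebra whose first diagonal projection has vacuum expectation at least $1-\lambda$. By lemma~\ref{lem:rare} this projection converges to $1$. Let $R_e$ be the observable which takes the value $l_k$ on the $k$-th diagonal projection, counting from $0$. Let $S_e$ be the cyclic shift, and put $T_e=\sum_kP_{e,k}S_e^k$.

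The unitaries $T_e$ of one orbit commute. Order the orbits, with the stubs last, and let $T$ be the formal product of all the $T_e$, the first orbit acting first. Only a bounded number of factors contribute to $T^*R_eT$. These observables commute, are covariant, and have the stated localization.

Keep finitely many factors, including all those which contribute, and let $\Psi\in\sH_0$. In the ultraproduct the $P_{e,k}$ commute on $\sH_0$, and each $R_e$ has the value $l_0$ there. Writing $\mathbf k=(k_e)$, we have $T\Psi=\sum_{\mathbf k}S^{\mathbf k}P_{\mathbf k}\Psi$, and so
\[
f(R_e)T\Psi=\sum_{\mathbf k}f(l_{k_e})S^{\mathbf k}P_{\mathbf k}\Psi=Tf(X_e)\Psi.
\]
Hence $T^*R_eT$ has the same limit as $X_e$. It remains to refine the discretization sufficiently slowly as $\lambda\to0$.
\end{proof}

We fix these \emph{reference fields}, and put $\rho=\rho_0+2$.

\begin{definition}
A \emph{field at scale $\lambda$} is a $\Gamma$-covariant family of $L$-valued observables $u(e)$, indexed by the oriented edges of $\Lambda$, with $u(x',x)=u(x,x')^{-1}$. They commute with each other and with $u^\circ_\lambda(e')$ for all edges $e'$, and $u(e)$ is localized within distance $\rho$ of $e$, in units of $\lambda$.
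\end{definition}

For a path $\fp$ we write $u(\fp)$ for the ordered product along it. Let $|\cdot|$ be the Hilbert--Schmidt norm on matrices, and $\|\cdot\|_2$ the corresponding $L^2$ norm in the vacuum. Taking maxima over plaquettes $p$ and edges $e$, we set
\[
\delta(u):=\max_p\|u(\partial p)-1\|_2,\qquad \eta(u):=\max_e\|u(e)-u_\lambda^\circ(e)\|_2.
\]
The reference field is a field, with $\eta=0$ and $\delta(u^\circ_\lambda)\to0$ as $\lambda\to0$.

\section{Block averaging}\label{sec:block}

Let $u$ be a field at scale $\lambda$, and write $u^\circ=u^\circ_\lambda$. Let $K\ge K_0$ be a power of $2$, where $K_0$ is large compared with $\rho$. We construct a field $u'$ at scale $K\lambda$, whose sites we denote by $Y$. Its symmetry group $K\Gamma K^{-1}$ is contained in $\Gamma$, and choices are again made orbit by orbit. Constants $C$ are independent of $K$, while $C_K$ and the constants in $O(\cdot)$ may depend on it.

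Let $B_Y$ be the cube of sites with centre $KY$ and side $K/10$, and let $y$ be a site nearest to its centre. Let $\varphi_Y(x)$ be the probability distribution on $B_Y$ proportional to $\varphi((x-KY)/K)$. Here $\varphi\ge0$ is a fixed smooth radial function supported in the ball of radius $1/20$. For a matrix $a$, let $\Pi(a)$ be a nearest point of $L$, chosen in a Borel way. All we need about $\Pi$ is that $|\Pi(a)-l|\le2|a-l|$ for every $l\in L$.

Choose, in a Borel way, elements $r_x\in L$ for $x\in B_Y$, with $r_y=1$, which minimize
\[
\sum_{(x,x')\subset B_Y}|r_xu(x,x')r_{x'}^{-1}-1|.
\]
For a coarse edge $(Y,Y')$, put $x^+=x+K(Y'-Y)$, and let $[x,x^+]$ be the straight path. Fix paths $\fp_x\subset B_Y$ from $y$ to $x$, and define
\begin{align*}
w(Y,Y')&:=\Pi\Big(\sum_x\varphi_Y(x)\,r_x\,u([x,x^+])\,r_{x^+}^{-1}\Big),\\
N_Y&:=\Pi\Big(\sum_x\varphi_Y(x)\,u(\fp_x)\,u^\circ(\fp_x)^{-1}\Big).
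\end{align*}
These involve only edges within distance $K/10$ of $KS$.

Next we connect the two reference fields. Seen at the scale $\lambda$, the field $u^\circ_{K\lambda}$ converges to the links between the dilated frames $g'_Y$, $g'_{Y^\flat}$. Let $z$ be a site nearest to $K(Y+0.18\,n_Y)$. Let $\sM_Y$ be the von Neumann algebra generated by:
\begin{itemize}
\item[(a)] the links of $u^\circ$ along a path which follows the segment from $y$ to $z$;
\item[(b)] the observables localized in the ball of radius $K/20$ around $K(Y+0.2\,n_Y)$;
\item[(c)] the stub $u^\circ_{K\lambda}(Y^\flat,Y)$.
\end{itemize}
Its limit contains $g_y^{-1}g_z$, $g_z^{-1}g'_{Y^\flat}$ and $g'^{-1}_{Y^\flat}g'_Y$. By lemma~\ref{lem:lift} there is an $L$-valued observable $M_Y$ in $\sM_Y$, independent of $u$, which converges to $g_y^{-1}g'_Y$.

The generators (b) and (c) are localized at distance more than $K/5$ from $KS$, and (a) and (b) are localized away from $KS^c$. So $\sM_Y$ commutes with the links of $u$ and $u^\circ$ on edges within distance $K/10$ of $KS$, and with the links of $u^\circ_{K\lambda}$ on all edges. Generators belonging to different $Y$ either are links of the same reference field or have disjoint localizations, so they commute too. It follows that
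\[
u'(Y,Y'):=M_Y^{-1}N_Y^{-1}\,w(Y,Y')\,N_{Y'}M_{Y'}
\]
is a field at scale $K\lambda$. Fix a path $\fp_{YY'}$ from $y$ to $y'$ close to the coarse edge. Since both terms below have the same limit,
\[
\tau_K(\lambda):=\max\big\|M_Y^{-1}u^\circ(\fp_{YY'})M_{Y'}-u^\circ_{K\lambda}(Y,Y')\big\|_2\to0\qquad(\lambda\to0).
\]

We estimate $\delta(u')$ and $\eta(u')$ together, by treating two cases in parallel.
\begin{itemize}
\item In the \emph{plaquette case}, a cell $c$ is a plaquette, and $F(c)=u(\partial c)$. For a coarse plaquette $\Box$ with corner $Y$, we put $D=|w(\partial\Box)-1|$.
\item In the \emph{edge case}, a cell $c$ is an edge, and $F(c)=u(c)u^\circ(c)^{-1}$. For a coarse edge we put $D=|N_Y^{-1}w(Y,Y')N_{Y'}-u^\circ(\fp_{YY'})|$.
\end{itemize}
Then $\delta(u')=\max\|D\|_2$ in the first case, and $\eta(u')\le\max\|D\|_2+\tau_K(\lambda)$ in the second. The maxima are over finitely many orbits.

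Let $B\subset B^+$ be the boxes of sides $4K$ and $8K$ centred on the coarse cell. Put $t(c)=|F(c)-1|$ and $t=\max_{c\subset B}t(c)$. In the plaquette case put $\sigma=0$. In the edge case let $\sigma$ be the maximum of $|u(\partial p)-1|$ and $|u^\circ(\partial p)-1|$ over $p\subset B^+$.

Let $x_c$ be the base point of $F(c)$, and let $\pr$ be the orthogonal projection onto $\fl$. Fix a site $o\in B$ and paths $o\to x$ in $B$, and set
\[
A(c):=\Ad u(o\to x_c)\pr(F(c)-1).
\]
For any $\fl$-valued cochain $A$ we write $A_K:=\sum_x\varphi_Y(x)\sum_cA(c)$. The inner sum is over the oriented cells which make up the translate of the coarse cell with base point $x$. Finally, put $\ell=2\rho+10$.

\begin{lemma}\label{lem:det}
For all values of $u$ and $u^\circ$, and for every cell $c_0\subset B$,
\begin{align}
D&\le|A_K|+C_K(t^2+\sigma),\label{eq:linear}\\
D&\le CK^{-2}t_0+C_K(t_1+\sigma).\label{eq:isolated}
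\end{align}
Here $t_0$ is the sum of $t(c)$ over the cells within distance $10\ell$ of $c_0$, and $t_1$ is the sum over the cells of $B^+$ at distance more than $\ell$ from $c_0$.
\end{lemma}

\begin{proof}
The sets of minimizers and of nearest points transform covariantly under gauge transformations, so we are free to choose a gauge. Let $\Delta$ be a cube of side about $4\ell$ centred at $c_0$.

\emph{Plaquette case.} In an axial gauge on $B$ we have $u(e)=1+a(e)+O(t^2)$, with $a(e)\in\fl$ of order $t$. By minimality $r_x=1+b_x+O(t^2)$, with $b_x\in\fl$ of order $t$. Put $b_Y=\sum\varphi_Y(x)b_x$. The average which defines $w(Y,Y')$, and hence $w(Y,Y')$ itself, is within $O(t^2)$ of
\[
\exp\Big(\sum_x\varphi_Y(x)\,a([x,x^+])+b_Y-b_{Y'}\Big).
\]
Around $\Box$ the terms $b_Y$ cancel, and Stokes' formula gives \eqref{eq:linear}.

The complement of the interior of $\Delta$ in $B^+$ is simply connected, so it carries a gauge in which all links are within $C_Kt_1$ of $1$. On $\Delta$ there is a gauge in which they are within $Ct_0$ of $1$. On the connected boundary of $\Delta$, the two gauges differ by a constant, up to $Ct_0+C_Kt_1$. Gluing them, we obtain a gauge with
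\[
\sum_{e\subset B^+}|u(e)-1|\le\theta:=Ct_0+C_Kt_1.
\]
By minimality $\sum|r_x-r_{x'}|\le2\theta$, the sum being over the edges of $B_Y$. The $\ell^1$ Poincar\'e inequality on the cube gives $l_Y\in L$ with $\sum\varphi_Y(x)|r_x-l_Y|\le C\theta K^{-2}$. Moreover, each edge lies on paths $[x,x^+]$ of total weight at most $CK^{-2}$. Hence $|w(Y,Y')-l_Yl_{Y'}^{-1}|\le C\theta K^{-2}$, which gives \eqref{eq:isolated}.

\emph{Edge case.} Let $s_x=u(o\to x)$ and $s^\circ_x=u^\circ(o\to x)$, for paths chosen throughout $B^+$, and put $\chi_x=s_x(s_x^\circ)^{-1}$. Every loop which occurs has holonomy $1+O(\sigma)$, and so $w(Y,Y')=s_y^{-1}s_{y'}+O(\sigma)$. It follows that, up to $O(\sigma)$, $D$ is the distance between two points of $L$. They are nearest points to $\sum\varphi_Y(x)\chi_x+O(\sigma)$ and to $\sum\varphi_{Y'}(x)\chi_x+O(\sigma)$. For an edge $c=(x,x')$,
\[
\chi_{x'}\chi_x^{-1}=s_xF(c)s_x^{-1}+O(\sigma).
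\]
Expanding to first order in $t$ gives \eqref{eq:linear}. Outside $\Delta$, $\chi$ is within $C_K(t_1+\sigma)$ of a constant. Inside $\Delta$ it deviates by at most a further $Ct_0$, and $\Delta$ has weight at most $CK^{-3}$. This gives \eqref{eq:isolated}.
\end{proof}

The following lemma is the main step, and the only place where (N) is used.

\begin{lemma}\label{lem:contract}
Let $u_n$ be fields at scales $\lambda_n\downarrow0$ with $\eta(u_n)\to0$. Let $\eps_n\to0$ be positive numbers such that $\|t(c)\|_2\le\eps_n$ for all $c$, and $\|\sigma\|_2=o(\eps_n)$ for every $K$. In the plaquette case assume \textup{(N)}. Then
\[
\lim_{K\to\infty}\lim_n\|D\|_2/\eps_n=0.
\]
\end{lemma}

\begin{proof}
We drop the index $n$, and write $\bE$ for expectations. We may take the coarse cells next to the origin, and $o$ independent of $K$.

\emph{Large fluctuations.} Let $c_0$ be a cell at which the maximum $t$ is attained. By \eqref{eq:linear} we have $D\le C_K(t+\sigma)$. Together with \eqref{eq:isolated} this yields
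\[
D^2\le CK^{-4}t_0^2+C_K(t\,t_1+\sigma^2).
\]
There are at most $CK^3$ possibilities for $c_0$, so $\bE\,t_0^2\le CK^3\eps^2$. Cells at distance more than $\ell$ carry observables localized at distance at least $1$. Lemma~\ref{lem:analytic}(i) therefore shows that $\eps^{-2}\,\bE[t\,t_1;\,t>M\eps]\to0$ as $M\to\infty$, uniformly in $n$. Thus
\begin{equation}\label{eq:large}
\limsup_{M\to\infty}\lim_n\eps^{-2}\,\bE[D^2;\,t>M\eps]\le C/K.
\end{equation}

\emph{The limit law.} Put $X(c)=\eps^{-1}\pr(F(c)-1)$. The joint laws of the variables $\Ad u^\circ(o\to x_c)X(c)$ are tight. They converge to the law of square integrable $\fl$-valued variables $\bX(c)$.

Now $u-u^\circ$ and the curvature of $u^\circ$ tend to zero in probability. So $\bX(c)$ depends only on the oriented cell, and not on the base point, on the path, or on which of the two fields is used for the transport. For the same reason the covariances $\bE\ip{\bX(c)}{\bX(c')}$ are $\Gamma$-invariant. The cochain $\bX$ is closed. In the plaquette case this is the linearized Bianchi identity, and in the edge case it follows from $\|\sigma\|_2=o(\eps)$. By \eqref{eq:linear}, for every $M$,
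\begin{equation}\label{eq:small}
\lim_n\eps^{-2}\,\bE[D^2;\,t\le M\eps]\le\bE|\bX_K|^2.
\end{equation}
It remains to prove that $\bE|\bX_K|^2\to0$ as $K\to\infty$.

\emph{Passage to the field net.} Let $X^M=X\min(1,M/|X|)$, and define $\bX^M$ likewise. The components of $X^M(c)$ are local sequences. By \eqref{eq:hat} their compressions $\hat X^M(c)$ are self-adjoint local observables of $\sA_0$. They commute with all the $g_x^{-1}g_{x'}$, and with the distant frames, hence with all the $g_x$. So the components of
\[
\Phi^M(c):=\Ad(g_{x_c})\hat X^M(c)\,\Omega_0\in\fl\otimes\tilde\sH
\]
are local vectors, which transform under $G$ in the adjoint representation.

Compression is a contraction and a bimodule map, and $\Ad(g_o)$ is isometric. For any finite real linear combination we therefore have
\[
\Big\|\sum_if_i\,\Phi^{M_i}(c_i)\Big\|^2\le\bE\Big|\sum_if_i\,\bX^{M_i}(c_i)\Big|^2.
\]
Consequently $\Phi(c):=\lim_M\Phi^M(c)$ exists and has local components. It is a closed cochain, and it is covariant under $\Gamma$. If $c,c'$ are at distance more than $\ell$, we apply lemma~\ref{lem:analytic}(ii) and \eqref{eq:hat} to the components of $X^M(c)$ and $X^M(c')$. For $\Psi$ we take the matrix elements of $\Ad u^\circ(x_c\to x_{c'})$ applied to $\Omega$. Letting $M\to\infty$, we obtain
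\begin{equation}\label{eq:cov}
\bE\ip{\bX(c)}{\bX(c')}=\ip{\Phi(c)}{\Phi(c')}.
\end{equation}

\emph{Decay of the covariance.} Consider the plaquette case. Let $\bX_i(x)$ and $\Phi_i(x)$ be the fluxes through the $2\times2$ square with corner $x$ and normal $e_i$. Closedness gives
\begin{equation}\label{eq:div}
\sum_i\big(\Phi_i(x+2e_i)-\Phi_i(x)\big)=0,
\end{equation}
and the same holds for $\bX$. The vacuum components of the $\Phi(c)$ form a closed $\Gamma$-invariant cochain on the torus $(\bR/2\bZ)^3$. Each of our squares is a cycle of this torus, and its homology class is reversed by one of the half-turns. So the components of $\Phi_i(x)$ are orthogonal to $\Omega_0$. Lemma~\ref{lem:soft}(i) gives $\|E_s\Phi_i(x)\|=O(s^2)$.

Let $\bar\Phi_i=\sum_x\Phi_i(x)$, the sum being over the eight sites $x\in\{\pm\frac12\}^3$. A half-turn $R$ about the origin permutes the corresponding squares, up to translations and the sign $R_{ii}$. A translation changes $E_s\Phi_i(x)$ by $O(s^3)$. Hence $\|E_s(U_0(R)\bar\Phi_i-R_{ii}\bar\Phi_i)\|=O(s^3)$. By (N), $\bar\Phi_i$ has no massless component of helicity $\pm1$, and lemma~\ref{lem:soft}(ii) gives $\|E_s\bar\Phi_i\|=o(s^2)$.

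By \eqref{eq:cov} and lemma~\ref{lem:analytic}(iii), the covariances of the $\bX_i(x)$ are $O(r^{-4})$ at distance $r$. Those of the sums $\bar\bX_i(b)=\sum_x\bX_i(b+x)$, $b\in2\bZ^3$, are $o(r^{-4})$.

\emph{The variance.} Let $Z_i(b)$, $b\in2\bZ^3$, be any of these stationary triples. Its spectral density is continuous. By \eqref{eq:div} the density is annihilated by the vector $(e^{2ik_j}-1)_j$, so it vanishes at $k=0$. Hence $\kappa(b):=\bE\ip{Z_i(0)}{Z_i(b)}$ has sum zero. Let $f$ be supported in a ball of radius $CK$, with $|f|\le CK^{-1}$ and $|\nabla f|\le CK^{-2}$. Then
\begin{equation}\label{eq:variance}
\bE\Big|\sum_bf(b)Z_i(b)\Big|^2=-\frac12\sum_b\kappa(b)\,\|f(\cdot+b)-f\|_{\ell^2}^2\le C\sum_b|\kappa(b)|\min\Big(K,\frac{|b|^2}K\Big).
\end{equation}
This is bounded in $K$ if $\kappa=O(|b|^{-4})$, and tends to zero if $\kappa=o(|b|^{-4})$.

Since $K$ is even, $\bX_K=\pm\sum_{x\in\Lambda}f(x)\bX_i(x)$, where $f$ is a sum of $K^2/4$ translates of $\varphi_Y$. This $f$ is smooth on $\bR^3$, with $|\partial^\mu f|\le C_\mu K^{-1-|\mu|}$. We split the sum as
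\[
\sum_bf(b)\bar\bX_i(b)+\sum_{x\in\{\pm\frac12\}^3}\sum_b\big(f(b+x)-f(b)\big)\bX_i(b+x).
\]
By \eqref{eq:variance} the first term tends to zero in $L^2$, and the second has norm at most $C/K$.

In the edge case, let $\bX_i(x)$ and $\Phi_i(x)$ be the sums along the segment from $x$ to $x+2e_i$. Closedness says that $(\Phi_2,-\Phi_1,0)$ and its cyclic permutations satisfy \eqref{eq:div}. The vacuum components vanish as before, so the covariances are $O(r^{-4})$. The test function is now a sum of only $K/2$ translates of $\varphi_Y$, and \eqref{eq:variance} gives $\bE|\bX_K|^2\le CK^{-2}$.
\end{proof}

\begin{proposition}\label{prop:step}
Assume \textup{(N)}. For every sufficiently small $\eta_*>0$ there are $\delta_*,\lambda_*,K_*>0$ with the following property. If $u$ is a field at a scale $\lambda\le\lambda_*$, with $\eta(u)\le\eta_*$ and $\delta(u)\le\delta_*$, then for some $K\le K_*$ its block average satisfies
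\[
\eta(u')\le\eta_*,\qquad\delta(u')\le\tfrac12\delta(u).
\]
\end{proposition}

\begin{proof}
Otherwise the statement fails for a sequence $\eta_*=\eta_n\to0$. Take $\delta_*=\eta_n/n$ and $K_*=n$. Take $\lambda_*\le1/n$ so small that $\delta(u^\circ_\lambda)$ and $\tau_K(\lambda)$ are at most $\eta_n/n$ for all $\lambda\le\lambda_*$ and $K\le n$. Let $u_n$ be a counterexample. We may assume that the scales decrease.

Apply lemma~\ref{lem:contract} in the edge case with $\eps_n=\eta_n$, and in the plaquette case with $\eps_n=\delta(u_n)$. The second application is not needed if $\delta(u_n)=0$, since then $\delta(u_n')=0$. We find a single $K$ for which both inequalities hold for all $n$ in a set of the ultrafilter. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:flat}
Assume \textup{(N)}. There are scales $\lambda_k\to0$, and fields $u_{k,j}$ at scale $\lambda_k$, such that $\eta(u_{k,j})\le1/k$ and $\delta(u_{k,j})\le1/(kj^2)$ for all $j$.
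\end{corollary}

\begin{proof}
Choose $\eta_*\le1/k$, and decrease $\lambda_*$ so that $K_*\lambda_*\le1/k$. For large $m$, start from the reference field at scale $2^{-m}\lambda_*$, and iterate the proposition until the scale exceeds $\lambda_*$. The number of steps tends to infinity with $m$, so the final value of $\delta$ tends to zero. There are only finitely many possible final scales, and one of them occurs for infinitely many $m$.
\end{proof}

\section{Isolation of ultracharges}\label{sec:isolation}

Take the fields of corollary~\ref{cor:flat}, and fix a site $x_0$. Let
\[
W_{k,j}:=u_{k,j}([x_0,x_0+2je_1]),\qquad j\ge j_0,
\]
where $j_0$ is large compared with $\rho$. This is a unitary matrix with commuting entries. We regard it as an isometry from $\sH$ to $\sH\otimes M_d$, where $M_d$ carries the normalized Hilbert--Schmidt norm. The vector $W_{k,j}\Omega$ describes a pair of opposite charges. We first show that its energy does not grow with their distance.

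\begin{lemma}\label{lem:energy}
$\displaystyle\lim_{y\to0}\limsup_k\sup_j\|(1-e^{-y\lambda_kH})W_{k,j}\Omega\|=0$.
\end{lemma}

\begin{proof}
It suffices to show that $W\Omega\in\sK_f\otimes M_d$ for every sequence $(k_n,j_n)$ with $k_n\to\infty$. Fix $a\in2\bZ e_2$ with $|a|>2\rho+2$, and let $x_1=x_0+2je_1$. Put $T=u([x_0,x_0+a])$ and $T'=u([x_1+a,x_1])$. The rectangle with these sides contains at most $Cj$ plaquettes. So in the ultraproduct $W\Omega=T\alpha_a(W)T'\Omega$, that is,
\[
1=d^{-1}\sum_{p,q,r,s}\ip{W_{pq}\Omega}{\alpha_a(W_{rs})\,T_{pr}T'_{sq}\Omega}.
\]

Since $\eta\to0$, we have $T_{pr}\Omega\in\sH_0$. Also $T'_{sq}\Omega\in\sK_f$, because $T'$ is a translate of $T^{-1}$. The two operators have disjoint localizations, so for small $t$
\[
\|(e^{iHt}-1)T_{pr}T'_{sq}\Omega\|\le\|(e^{iHt}-1)T_{pr}\Omega\|+\|(e^{iHt}-1)T'_{sq}\Omega\|.
\]
By \eqref{eq:Kf}, $T_{pr}T'_{sq}\Omega\in\sK_f$. Now $W$ and $\alpha_a(W)$ are localized at distance at least $1$. Lemma~\ref{lem:analytic}(ii) gives $1=\ip{QW\Omega}{T\alpha_a(W)T'\Omega}$. The second vector has norm one, so $QW\Omega=W\Omega$.
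\end{proof}

\begin{theorem}\label{thm:main}
Assume \textup{(C)} and \textup{(F)}, and let $v$ be a confined ultracharge. Then $\tilde\sH$ contains massless particles of helicity $\pm1$ which transform under an irreducible subrepresentation of the complexified adjoint representation of $v(G)$. In particular, an ultracharge for which $v(G)$ is finite can always be isolated.
\end{theorem}

\begin{proof}
We assume (N) and verify definition~\ref{def:confined}.

\emph{The representations.} For fixed $k$, form the ultraproduct $\sK$ over $j$, at the constant scale $\lambda_k$, which we use as the unit of length. The net acts on $\sK$ by constant sequences. By lemma~\ref{lem:rare}, a bounded sequence in a local algebra which converges strongly on $\sH$ also converges strongly on $\sK_f$. Applying this to $\alpha_h(A)\to A$, we see that $\sK_f$ is invariant under the net. It therefore carries a locally normal, translation covariant representation with the spectrum condition.

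Define the contraction $J=QW:\sH\to\sK_f\otimes M_d$, and put $\Psi_k=J\Omega$. Let $\pi_k$ be the representation on the separable space generated from $\Psi_k$ by the net and the translations. By lemma~\ref{lem:energy}, $\|\Psi_k-W\Omega\|\to0$ as $k\to\infty$, and (iii) holds.

\emph{Localization.} Let $O_1$ be the double cone based on the ball of radius $\rho+10$ around $x_0$. A double cone $O_2$ of diameter at most $1$ which is spacelike to $O_1$ lies in a double cone based on a ball $B_2$ at distance more than $\rho+3$ from $x_0$. Choose a site $x$ on the ray $x_0+\bR_+e_1$, so far out that the rest of the ray is at distance more than $\rho$ from $B_2$. Choose a path $\fp$ from $x_0$ to $x$ which stays at distance more than $\rho$ from $B_2$.

For large $j$ write $W=u([x_0,x])W'$. As $j\to\infty$, the entries of $u([x_0,x])-u(\fp)$ tend to zero on $\Omega$. By lemma~\ref{lem:rare} they tend to zero strongly. They commute with the entries of $W'$. So, in the ultraproduct, $W=u(\fp)W'$ on $\sH$, and the right hand side commutes with $\sA(O_2)$. By additivity and local normality,
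\[
AJ=JA\qquad\text{for all }A\in\fA(O_1').
\]
Since $J$ is a contraction, (ii) follows.

Choose double cones with $\overline O_1\subset O_3$ and $\overline O_3\subset O$. The vectors $\pi_k(A)U(x)\Psi_k$, with $A\in\sA(O_3)$ and $x$ small, are total in the space of $\pi_k$. This is the Reeh--Schlieder argument, which uses only additivity, local normality and the spectrum condition. Each of these vectors is the image of $\Omega$ under $\pi_k(A)U(x)JU(-x)$, which intertwines the vacuum representation with $\pi_k$ on $\fA(O_3')$.

So on $\fA(O_3')$, $\pi_k$ is contained in a countable multiple of the vacuum representation. By Haag duality and proper infiniteness, it is equivalent to the subrepresentation of the vacuum representation given by a projection in $\sA(O_3)$. This projection is non-zero for large $k$, and by the Borchers property it is equivalent to $1$ in $\sA(O)$. Together with covariance, this proves (i).

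\emph{The limit state.} Given $A\in\hat\fA$, choose $x$ on the ray far beyond its localization region, and write $W=u([x_0,x])W'$ again. The entries of the unitary matrix $W'$ commute with $A_{\lambda_k}$ and with the other links. They therefore drop out of $\sum_{p,q}W_{pq}^*A_{\lambda_k}W_{pq}$. In what remains we may replace $u$ by $u^\circ$, since $\eta\to0$. In the limit the frame $g_x$ drops out in the same way. Thus, with $g=g_{x_0}$,
\[
\lim_k\ip{\Psi_k}{\pi_k(A_{\lambda_k})\Psi_k}=d^{-1}\sum_{p,r}\ip{g_{rp}^*\Omega_0}{\pi_0(A)\,g_{rp}^*\Omega_0}.
\]
For each $p$, the vectors $g_{rp}^*\Omega_0$ transform under $v$. This proves (iv).
\end{proof}

As in \cite{DM}, the net $\sA$ is called \emph{asymptotically $p$-nuclear} if, for every $O$ and $y$, the maps $A\to e^{-y\lambda H}A\Omega$ on $\sA(\lambda O)$ have $p$-nuclear norms which stay bounded as $\lambda\to0$.

\begin{corollary}\label{cor:main}
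Assume \textup{(C)} and \textup{(F)}, and let $\sA$ be asymptotically $p$-nuclear for some $p<1$. Suppose that $\sA$ has no sectors, in the sense that every representation as in definition~\ref{def:confined}\textup{(i)} is a multiple of the vacuum representation. Then every non-trivial bosonic ultracharge is confined, and:
\begin{itemize}
\item[(i)] $G$ is connected;
\item[(ii)] for each simple Lie group which is a quotient of $G$, there are massless ultraparticles of helicity $\pm1$ in its adjoint representation;
\item[(iii)] if $G$ has a non-trivial character, there is a neutral massless ultraparticle of helicity $\pm1$.
\end{itemize}
In particular, if there are no massless ultraparticles of helicity $\pm1$, then $G$ is trivial.
\end{corollary}

\begin{proof}
Suppose that a non-trivial $v$ can be isolated. We may take $\pi_k$ to act on $\sH\otimes\ell^2$. Its translations have the form $U\otimes U'$, and $U'$ satisfies the spectrum condition, as one sees on $\Omega\otimes\ell^2$. So condition (iii) of the definition holds for $H\otimes1$. By condition (ii) and Haag duality,
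\[
\Psi_k=\sum_iB_i\Omega\otimes e_i,\qquad B_i\in\sA(\lambda_kO),\qquad\sum_iB_i^*B_i\le1.
\]

Fix $\eps>0$, and choose $y$ such that $\|(1-e^{-y\lambda_kH})\Psi_k\|<\eps$ for large $k$. Write $e^{-y\lambda_kH}A\Omega=\sum_l\phi_l(A)\Xi_l$, where the numbers $a_l=\|\phi_l\|\,\|\Xi_l\|$ are non-increasing and $\sum a_l^p$ is bounded in $k$. The vectors $\xi_l=(\phi_l(B_i))_i\in\ell^2$ have norm at most $\|\phi_l\|$, and
\[
e^{-y\lambda_kH}\Psi_k=\sum_l\Xi_l\otimes\xi_l.
\]
Since $p<1$, there is $m$, independent of $k$, with $\sum_{l>m}a_l<\eps$. Choose the basis of $\ell^2$ so that $\xi_1,\dots,\xi_m$ lie in the span of $e_1,\dots,e_m$. Then $\Psi_k$ is within $2\eps$ of $\sum_{i\le m}e^{-y\lambda_kH}B_i\Omega\otimes e_i$. By \eqref{eq:hat}, this vector belongs to $\sH_0\otimes\mathbb C^m$ in the ultraproduct over $k$. So the limit state is a norm limit of normal functionals of the vacuum sector. This is impossible for a state of the sector $v$.

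Now apply the theorem. No non-trivial irreducible representation of $G$ can have finite image, which gives (i). For (ii) take for $v$ the adjoint representation of the quotient, and for (iii) take the character.
\end{proof}

\begin{Remark}
If the underlying theory has sectors, the corollary can be applied to its field net, provided that this net is bosonic and satisfies the hypotheses. The group $G$ then describes the charges which appear only at short distances.
\end{Remark}

\section{Conclusions and outlook}

We have shown that a bosonic ultracharge in four dimensions can be confined only in the presence of massless helicity one ultraparticles in the adjoint representation. The gauge field is not part of the input. It appears as the curvature of approximate charge transporters, rescaled by its own size.

The dimension enters through the Sobolev inequality in lemma~\ref{lem:rare}, through the factor $K^{-1}$ in \eqref{eq:large}, and through the fact that a covariance of order $r^{-4}$ is exactly marginal in \eqref{eq:variance}. The Schwinger model shows that some restriction on the dimension is needed.

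Several questions remain. We have not shown that the representations $\pi_k$ have finite statistics, or that their class is independent of $k$. For theories with sectors our notion of confinement may therefore be more restrictive than that of \cite{DMV}. Fermionic ultracharges are not covered, since their frames would not commute, although bosonic composites such as the adjoint colour charge are. Finally, the theorem gives a necessary condition for confinement. It does not construct a confining theory, and it does not say that gluons suffice.

\appendix
\section{Some results on local vectors at low energy}\label{app}

We use a result of Longo, Morinelli and Rehren \cite{LMR}. In a local net with the Bisognano--Wichmann property, whose vacuum is cyclic for double cones, the Poincar\'e representation contains no infinite spin component. So the massless part of $\tilde\sH$ is a direct sum of multiples of representations of integer helicity.

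\begin{lemma}\label{lem:soft}
Let $\Phi_1,\Phi_2,\Phi_3$ be local vectors orthogonal to $\Omega_0$, such that
\[
\sum_j(U_0(2e_j)-1)\Phi_j=0.
\]
\begin{itemize}
\item[(i)] Then $\|E_s\Phi_i\|=O(s^2)$ as $s\to0$.
\item[(ii)] Suppose also that the $\Phi_i$ have no massless component of helicity $\pm1$, and that $\|E_s(U_0(R)\Phi_i-R_{ii}\Phi_i)\|=O(s^3)$ for the half-turns $R$ about the coordinate axes. Then $\|E_s\Phi_i\|=o(s^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Smearing in time with a real test function of compact support and integral one, we may assume that the $\Phi_i$ lie in the domain of $H$. Let $O$ be centred at the origin and contain their localization regions. Let $\mathscr R$ be the intersection, over all wedges $\mathscr W\supset O$, of the closures of $\sF_0(\mathscr W)_{\rm sa}\Omega_0$.

This real subspace is invariant under rotations, and hence under the projections onto a given angular momentum $j$. It is also invariant under the spectral projections of the mass, and under the projections onto mass zero and helicities $\pm h$, because these commute with the modular objects of all wedges.

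For $\Psi_a\in\mathscr R$ in the domain of $H$, locality shows that $2\,{\rm Re}\ip{\Psi_a}{HU_0(\bx)\Psi_b}$ is supported in a fixed ball. It is the Fourier transform of the positive matrix valued measure $\nu(dk)+\nu(-dk)^{\rm T}$. Here $\nu_{ab}(dk)=\ip{\Psi_a}{HE(dk)\Psi_b}$, and $E$ is the spectral measure of the spatial momentum. So this measure has a smooth density $n(k)\ge0$, with $C^2$ norm at most $C\sum_a\|H^{1/2}\Psi_a\|^2$.

If $n(0)=0$, positivity gives $n_{aa}(k)\le C|k|^2\sum_b\|H^{1/2}\Psi_b\|^2$. By the spectrum condition,
\[
\|(E_s-E_{s/2})\Psi_a\|^2\le\frac2s\int_{|k|\le s}n_{aa}(k)\,dk.
\]
Summing over dyadic intervals, for vectors orthogonal to $\Omega_0$, we obtain
\begin{equation}\label{eq:s4}
\|E_s\Psi_a\|^2\le Cs^4\sum_b\|H^{1/2}\Psi_b\|^2.
\end{equation}

Take $\Psi_i=P\Phi_i$, where $P$ is a spectral projection of the mass. The hypothesis gives $\sum_jn_{ij}(k)(e^{2ik_j}-1)=0$, so $n(0)=0$ and \eqref{eq:s4} holds. The choice $P=1$ proves (i).

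For (ii), call a vector $\Psi$ \emph{negligible} if $\|E_s\Psi\|=o(s^2)$. Taking for $P$ the projection onto the masses in $(0,s]$, we see from \eqref{eq:s4} that the part of $\Phi_i$ of positive mass is negligible.

Decompose the massless part according to $h\ge0$ and the angular momentum $j\ge h$. We claim that each component with $j\ge2$ is negligible. Its rotations span a finite-dimensional subspace of $\mathscr R$, so it suffices to consider a real multiplet $\Psi_a$ of spin $j$ and helicities $\pm h$. Let $\hat k=k/|k|$, and let $\Pi_m(\hat k)$ be the projection onto angular momentum $m$ along $\hat k$ in the spin $j$ representation. By rotation covariance the density of $\nu$ has the form
\[
a_+(|k|)\,\Pi_h(\hat k)+a_-(|k|)\,\Pi_{-h}(\hat k),\qquad a_\pm\ge0.
\]
In a real basis $\Pi_m(-\hat k)^{\rm T}=\Pi_m(\hat k)$, so $n$ is twice this density. The matrix element of $\Pi_{\pm h}(\hat k)$ between the weights $j$ and $-j$ along the third axis is
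\[
(-1)^{j-h}\,4^{-j}\binom{2j}{j+h}(\hat k_1-i\hat k_2)^{2j},
\]
for both signs. Hence $(a_++a_-)(\hat k_1-i\hat k_2)^{2j}$ is smooth at $k=0$. It has weight $2j$ under rotations about the third axis, so it vanishes to order $2j\ge4$. This gives $\|E_s\Psi_a\|^2=O(s^6)$, which proves the claim.

Let $\Psi$ be the sum of all but finitely many of the massless components of $\Phi_i$. It lies in $\mathscr R$, and by (i) its density satisfies
\[
\int_{|k|\le s}n(k)\,dk\le2s\|E_s\Psi\|^2=O(s^5).
\]
So $n(0)=0$, and \eqref{eq:s4} applies to $\Psi$. Since $\|H^{1/2}\Psi\|$ can be made arbitrarily small, the whole part with $j\ge2$ is negligible.

If $j\le1$, then $h\le1$, and $h=1$ is excluded by hypothesis. So it remains to treat the massless helicity zero part $\Psi_i$ of $\Phi_i$, which inherits both relations in the statement. Up to a negligible vector, its wave function is $a_i(|k|)+\sum_lb_{il}(|k|)\hat k_l$, with values in a multiplicity space.

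Also up to a negligible vector, $\Psi_i=\frac14\sum_RR_{ii}U_0(R)\Psi_i$, the sum being over the identity and the three half-turns. This average removes every term except $b_{ii}\hat k_i$. The divergence relation and (i) give $\|E_s\sum_ik_i\Psi_i\|=O(s^4)$, and therefore
\[
\Big\|E_s\,|k|\sum_ib_{ii}\hat k_i^2\Big\|=o(s^3).
\]
The functions $\hat k_i^2$ are linearly independent on the sphere, so $\|E_s|k|b_{ii}\|=o(s^3)$ for each $i$. Summing over dyadic intervals once more, we conclude that $b_{ii}\hat k_i$ is negligible.
\end{proof}

\end{document}
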